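# Metallic temperature dependence of resistivity at all temperatures: exact results for doped polyacetylene and other degenerate conductors

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the exact resistivity ρ of the linearized Boltzmann equation for a degenerate conductor never decreases on heating. The Fermi surface, the static scattering and the phonon spectrum are arbitrary. Phonon drag, anharmonicity and electron-electron collisions are included. The slope obeys the sharp bound $T\,d\rho/dT\ge\rho_{id}$, where $\rho_{id}$ is the exact resistivity without static electron scattering. Under mild conditions the temperature coefficient of resistivity (TCR) is strictly positive at every T>0. For energy dependent scattering in a quasi 1-dimensional conductor we obtain the sharp limit on any resistivity upturn. For a tight-binding model of metallic polyacetylene (PA) with short range scatterers and up to 10% doping, the TCR is positive from arbitrarily low temperature to 1160K.

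**Introduction**

Doped PA [1] can conduct almost as well as an ordinary metal, yet its resistivity usually rises at low temperature. Park, Choi and Suh [2] found an exception. Their best perchlorate doped films have a positive TCR between 1.5K and 300K, while their poorer films have a minimum near 200K. Metallic behavior over a similar range was later obtained in polyaniline [3]. Such data are commonly described by a phonon limited resistivity [4] in series with a residual term and a barrier term [5,6].

The metallic term in these descriptions is a formula of Bloch-Grüneisen type, and it increases with T by inspection. However, it comes from a single trial function in Kohler's variational principle [7,8]. It is only an upper bound on ρ, and an upper bound does not fix the sign of a slope. The full Boltzmann equation has been solved numerically for particular metals [9]. The closest rigorous work we know, by Amarel, Belitz and Kirkpatrick [10], establishes the $T^5$ law as T→0. It is also known that energy dependent elastic scattering can make the TCR negative [11]. We know of no earlier theorem that fixes the sign for the full inelastic equation at all temperatures.

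We prove such a theorem, with sharp bounds on the slope. We then extend it to inhomogeneous films, to energy dependent scattering and to the π band of PA. The advance is theoretical. We report no new measurement, and all statements concern Boltzmann transport in zero magnetic field.

**Model**

We set $k_B=\hbar=1$. An electron state is labelled by a point k of the Fermi surface and a real energy ε. Let $f_T(\varepsilon)$ be the Fermi function at chemical potential μ, and let n be the Bose function. Define

$$p_T=-f_T',\qquad F_T(\varepsilon,\omega)=\frac{f_T(\varepsilon)-f_T(\varepsilon+\omega)}{\omega},\qquad b_T(\omega)=\frac{\omega}{2\sinh(\omega/2T)} .$$

All three are positive, with $F_T(\varepsilon,0)=p_T(\varepsilon)$ and $b_T(0)=T$.

A deviation from equilibrium is a pair Φ=(φ,χ), where $\delta f=p_T\,\varphi(k,\varepsilon)$ and $\delta n_q=-n'\chi(q)$. For phonons held in equilibrium, χ=0. The current is

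$$J_T[\Phi]=\int dk\,v(k)\int d\varepsilon\,p_T(\varepsilon)\,\varphi(k,\varepsilon),\tag{1}$$

where dk includes the charge and the density of states. We admit every measurable Φ for which these integrals converge absolutely.

A collision process α consists of m electron transitions $(k_i,\varepsilon_i)\to(k_i',\varepsilon_i+\omega_i)$ and the emission or absorption of m′ phonons $q_l$ with energies $\Omega_l$. The change of Φ in the collision is

$$D_\alpha\Phi=\sum_{i=1}^{m}\big[\varphi(k_i',\varepsilon_i+\omega_i)-\varphi(k_i,\varepsilon_i)\big]+\sum_{l=1}^{m'}\pm\chi(q_l).$$

The occupation factors in the equilibrium rate are

$$f_T(\varepsilon)[1-f_T(\varepsilon+\omega)]=e^{\omega/2T}\,b_T(\omega)\,F_T(\varepsilon,\omega)$$

for each electron transition, and $e^{\pm\Omega/2T}b_T(\Omega)/\Omega$ for each emitted (+) or absorbed (−) phonon. The exponentials cancel by energy conservation.

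Kohler's functional is 1/T times the sum of $(D_\alpha\Phi)^2$ weighted by the equilibrium rates. It therefore takes the form

$$Q_T[\Phi]=\int d\Lambda(\alpha)\,B_\alpha(T)\int\prod_{i=1}^m d\varepsilon_i\,F_T(\varepsilon_i,\omega_i)\,(D_\alpha\Phi)^2,\tag{2}$$

$$B_\alpha(T)=\frac1T\prod_i b_T(\omega_i)\prod_l b_T(\Omega_l).$$

The positive measure Λ contains the squared matrix elements and the conservation laws. We make the usual assumptions of Bloch's theory: Λ and v do not depend on T or on the energies $\varepsilon_i$. Energy dependence is restored in Theorems 2 and 3.

Kohler's principle [7,8] states that the exact resistivity tensor $\hat\rho$ satisfies, for each current vector j,

$$\rho(T)\equiv j\cdot\hat\rho(T)\,j=\inf\{Q_T[\Phi]:J_T[\Phi]=j\}.\tag{3}$$

Write $Q=Q^{el}+Q^{in}$. The first part is static electron scattering, for which m=1, m′=0 and B=1. We call all other processes inelastic. They have m+m′≥2, and $b_T(\omega)/T$ is nondecreasing in T, so

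$$B_\alpha(T_2)\ge\frac{T_2}{T_1}\,B_\alpha(T_1)\qquad(T_2>T_1).\tag{4}$$

We use three auxiliary resistivities:

- The ideal resistivity $\rho_{id}(T)$ is (3) with $Q^{in}$ alone.
- The residual resistivity $\rho_0$ is (3) with $Q^{el}$ alone. Averaging φ over ε with weight $p_T$ preserves J and cannot raise $Q^{el}$, so $\rho_0$ does not depend on T.
- If $\rho_0$ is attained at $\Phi_0=(\varphi_0(k),0)$, the Bloch-Grüneisen approximation is $\rho_{BG}(T)=Q_T^{in}[\Phi_0]$.

For strict inequalities we need a mild condition. We call a model *regular* if it has the following properties:

- It is time reversal invariant, $\Phi_0$ exists, and $0<\rho_{BG}<\infty$.
- The static scattering rate is positive for almost every pair k, k′.
- Each phonon is either held in equilibrium or decays at a nonzero rate into phonons that are.
- Λ gives no weight to processes involving a null set of states.

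**Results and discussion**

*Comparison of two temperatures.* The obstacle in (3) is that the constraint and the weights $F_T$ both change with T, and neither changes monotonically. The following lemma removes it.

**Lemma.** Let $0<T_1<T_2$. At equal chemical potentials, $f_{T_2}=\nu*f_{T_1}$, where

$$\nu(s)=\frac{\sin(\pi T_1/T_2)}{2\pi T_1\,[\cosh(s/T_2)+\cos(\pi T_1/T_2)]}$$

is an even probability density with variance $\pi^2(T_2^2-T_1^2)/3$.

*Proof.* At μ=0 the Fourier transform of $p_T$ is $\pi Tt/\sinh(\pi Tt)$. The ratio of the transforms at $T_2$ and $T_1$ is $(T_2/T_1)\sinh(\pi T_1t)/\sinh(\pi T_2t)$. Invert it with the standard integral

$$\int_0^\infty\cos(st)\,\frac{\sinh at}{\sinh ct}\,dt=\frac{\pi}{2c}\,\frac{\sin(\pi a/c)}{\cosh(\pi s/c)+\cos(\pi a/c)}\qquad(0<a<c).$$

This gives $p_{T_2}=\nu*p_{T_1}$, and integration in ε gives the claim for f. The mass and variance of ν follow by expanding the ratio at t=0. ∎

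This fact is known in probability as the self-decomposability of the logistic law [12]. Its limit $T_1\to0$ is the thermal average used by Maldague [13]. Our contribution is its application to the inelastic collision functional.

Below, the indices 1 and 2 refer to $(T_1,\mu_1)$ and $(T_2,\mu_2)$. Put $d=\mu_2-\mu_1$ and define

$$(Su)(\varepsilon)=\int ds\,\nu(s)\,u(\varepsilon+d+s),\qquad S\Phi=(S\varphi,\chi).$$

Since F is linear in f, the Lemma gives, for every ω,

$$\int d\varepsilon\,F_1(\varepsilon,\omega)\,(Su)(\varepsilon)=\int d\varepsilon\,F_2(\varepsilon,\omega)\,u(\varepsilon).\tag{5}$$

*Positive TCR at all temperatures.* Let ρ(T;g) denote (3) with Q replaced by $Q^{el}+gQ^{in}$.

**Theorem 1.** Let $0<T_1<T_2$ and $g=T_2/T_1$. Then

$$\rho(T_2)\ \ge\ \rho(T_1;g)\ \ge\ \rho(T_1)+(g-1)\,\rho_{id}(T_1).\tag{6}$$

In particular, ρ(T) and $\rho_{id}(T)/T$ are nondecreasing for all T>0. In a regular model, moreover,

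$$\rho(T_2)-\rho(T_1)\ \ge\ \Big(1-\frac1g\Big)\frac{[\rho(T_1)-\rho_0]^2}{\rho_{BG}(T_1)}\ >\ 0.\tag{7}$$

Thus heating by a factor g raises the resistivity at least as much as multiplying every inelastic rate by g.

*Proof of (6).* Take any Φ with $J_2[\Phi]=j$. Apply (5) with ω=0 to |φ| and to φ. This shows that SΦ is admissible at $T_1$ and that $J_1[S\Phi]=j$.

Each term of $D_\alpha\Phi$ depends on at most one of the $\varepsilon_i$. Therefore

$$D_\alpha S\Phi=\int\prod_i ds_i\,\nu(s_i)\;(D_\alpha\Phi)(\varepsilon_1+d+s_1,\dots,\varepsilon_m+d+s_m).$$

By Jensen's inequality, the square of this average is at most the average of the square. Applying (5) in each variable then gives

$$\int\prod_i d\varepsilon_i\,F_1(\varepsilon_i,\omega_i)\,(D_\alpha S\Phi)^2\ \le\ \int\prod_i d\varepsilon_i\,F_2(\varepsilon_i,\omega_i)\,(D_\alpha\Phi)^2 .$$

Integrating over α and using (4), we obtain

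$$Q_1^{el}[S\Phi]+g\,Q_1^{in}[S\Phi]\le Q_2[\Phi].$$

The infimum over Φ gives the first inequality in (6). The second follows from $Q^{el}+gQ^{in}=Q+(g-1)Q^{in}$. Setting $Q^{el}=0$ gives $\rho_{id}(T_2)\ge g\,\rho_{id}(T_1)$.

*Proof of (7).* All functionals are now evaluated at $T_1$. Put $\Delta=\rho(T_1)-\rho_0$ and $C=\rho_{BG}/(1-1/g)$.

Let $\Phi=\Phi_0+\eta$ with J[η]=0 and Q[Φ] finite. Since $\Phi_0$ minimizes $Q^{el}$, we have $Q^{el}[\Phi_0+t\eta]=\rho_0+t^2Q^{el}[\eta]$ for all real t. Set

$$A=Q^{el}[\eta]+g\,Q^{in}[\Phi].$$

Then $A\ge\Delta$, and the infimum of A over Φ is $\rho(T_1;g)-\rho_0$.

Use $t\Phi+(1-t)\Phi_0$ as a trial function in (3). The inequality $(x+y)^2\le gx^2+y^2/(1-1/g)$ gives

$$\Delta\le t^2A+(1-t)^2C.$$

The best t yields $\Delta\le AC/(A+C)$. Hence $A-\Delta\ge A\Delta/C\ge\Delta^2/C$. Together with (6), this proves the first inequality in (7).

It remains to show that Δ>0. By time reversal, replacing a trial function by its part odd under k→−k, q→−q preserves J and does not raise $Q^{el}$ or $Q^{in}$. We may therefore take all trial functions, including $\Phi_0$, to be odd.

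If Δ=0, there is a sequence $\Phi_n=\Phi_0+(\eta_n,\chi_n)$ with $Q^{el}[\eta_n]\to0$ and $Q^{in}[\Phi_n]\to0$. The static rate is positive, so along a subsequence $\eta_n(k,\varepsilon)-\eta_n(k',\varepsilon)\to0$ almost everywhere. Adding the same relation with −k′ in place of k′ gives $\eta_n\to0$ almost everywhere. The phonon decay terms give $\chi_n\to0$ almost everywhere along a further subsequence. Fatou's lemma then gives $\rho_{BG}\le\liminf Q^{in}[\Phi_n]=0$, which contradicts regularity. ∎

Letting $T_2\downarrow T_1$ in a regular model gives

$$T\frac{d\rho}{dT}\ \ge\ \max\Big\{\rho_{id},\ \frac{(\rho-\rho_0)^2}{\rho_{BG}}\Big\}\ >\ 0.\tag{8}$$

Here and below, derivatives of ρ are lower right derivatives, so no smoothness is assumed.

Neither bound in (8) can be improved by a constant factor. A chain with two Fermi points and quasi-elastic phonons (B=T) has $\rho=\rho_0+cT$ and $\rho_{id}=\rho_{BG}=cT$, and both bounds are then equalities.

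The theorem cannot be inferred from the approximate formula, even for PA. Consider a chain backscattered by a single phonon energy $\Omega_0$, as in [4]. With φ(±,ε)=±φ(ε), the collision term involves $\varphi(\varepsilon+\Omega_0)+\varphi(\varepsilon)$. This vanishes for $\varphi=\cos[\pi(\varepsilon-\mu)/\Omega_0]$, which carries a current proportional to $(\pi^2T/\Omega_0)/\sinh(\pi^2T/\Omega_0)>0$. So $\rho_{id}=0$ although $\rho_{BG}>0$. (Dispersionless phonons are known to be anomalous in one dimension [14].) With any amount of static backscattering, (7) still gives a strictly positive TCR.

*Inhomogeneous films.* Suppose that a film of fixed geometry obeys Ohm's law locally. Its orientation, doping and disorder may vary arbitrarily from point to point. Its resistance R is the minimum of $\int j\cdot\hat\rho\,j$ over divergence-free flows of unit total current. Apply (6) at each point to the minimizing flow at $T_2$, and use that flow as a trial flow at $T_1$. This gives

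$$R(T_2)\ge R(T_1)+(T_2/T_1-1)\,R_{id}(T_1),$$

where $R_{id}$ is the resistance of the same geometry without static scattering. No network of such fibrils has a negative TCR at any temperature.

*Energy dependent scattering.* On the open Fermi sheets of a quasi 1-dimensional conductor, $v_x\,dk_x=d\varepsilon$. The chain component of (1) therefore keeps its form when the band is curved, and the curvature enters through the rates. We take the chain direction as a principal axis and constrain only that component of J.

For each process with m=1, we now divide the integrand of (2) by a temperature independent function $r_\alpha(\varepsilon)>0$. This function is proportional to the partial mean free path of the process. We assume that, for some energy $E_0$,

$$r_\alpha''(\varepsilon)\le r_\alpha(\varepsilon)/E_0^2\qquad\text{for all real }\varepsilon.\tag{9}$$

**Theorem 2.** Let $0<T_1<T_2<E_0$, $\theta_i=\pi T_i/E_0$ and $M=\theta_2\sin\theta_1/(\theta_1\sin\theta_2)$. Then

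$$\rho(T_1)+(T_2/T_1-1)\,\rho_{id}(T_1)\ \le\ M\,e^{|d|/E_0}\,\rho(T_2).\tag{10}$$

The factor on the right is the best possible.

*Proof.* By variation of constants, (9) implies, for all real u,

$$r(\varepsilon+u)\le r(\varepsilon)\cosh(u/E_0)+E_0\,r'(\varepsilon)\sinh(u/E_0).$$

The left side is positive, so letting u→±∞ gives $E_0|r'|\le r$.

The exponential moment of $p_T$ is $\int p_T\,e^{(\varepsilon-\mu)/E_0}d\varepsilon=\theta/\sin\theta$, with $\theta=\pi T/E_0$. By the Lemma, $\int\nu(s)\,e^{\pm s/E_0}ds=M$. Averaging the preceding inequality over u=d+s therefore gives $Sr\le Me^{|d|/E_0}r$.

For any function D(ε), the Cauchy-Schwarz inequality gives

$$\frac{(SD)^2}{r}\le\frac{Sr}{r}\;S\Big(\frac{D^2}{r}\Big).\tag{11}$$

Use (11) in place of Jensen's inequality for the processes with m=1 in the proof of (6). The other processes are unchanged, and M≥1. This proves (10).

For purely static scattering with $r=e^{\pm\varepsilon/E_0}$, we have $1/\rho\propto e^{\pm\mu/E_0}\,\theta/\sin\theta$. Choosing the sign to be that of d gives equality in (10). ∎

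At fixed μ, (10) implies

$$\frac{d\ln\rho}{d\ln T}\ge\frac{\rho_{id}}{\rho}-(1-\theta\cot\theta).$$

For $E_0=0.5$ eV and fixed μ, cooling from 300K to any lower temperature can raise ρ by at most 0.45%, whatever the impurity concentration.

*The π band of PA.* Theorem 2 leaves room for a small upturn of order $T^2$ once the phonons freeze out. We now exclude it for a tight-binding chain with short range scatterers, including the thermal drift of μ at fixed doping.

Let W be the half bandwidth, about 5 eV in PA. We use φ(±,ε)=±φ(ε) and units in which 1/ρ is a length. Then

$$J=\int p_T\,\varphi\,d\varepsilon,\qquad Q^{el}=\int p_T\,\frac{\varphi^2}{\ell}\,d\varepsilon,\qquad \rho=\inf\frac{Q}{J^2}.$$

The Born mean free path ℓ is proportional to the squared band velocity. We take

$$\ell(\varepsilon)=\ell_0\max\{1-\varepsilon^2/W^2,\ 10^{-2}\}.$$

The floor continues the model to the whole energy axis. It alters the tight-binding expression only for |ε|>0.99W.

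The phonons are in equilibrium. $Q^{in}$ is any positive superposition of backward and forward terms

$$B_\alpha(T)\int F_T(\varepsilon,\omega_\alpha)\,\frac{[\varphi(\varepsilon+\omega_\alpha)\pm\varphi(\varepsilon)]^2}{r_\alpha(\varepsilon)}\,d\varepsilon,$$

where each $r_\alpha$ obeys (9) with $E_0\ge W/10$. The chemical potential is fixed by having 1−y electrons per site. The density of states is proportional to $N(\varepsilon)=(1-\varepsilon^2/W^2)^{-1/2}$ inside the band and is zero outside.

**Theorem 3.** Let |y|≤0.1 and $0<T_1<T_2\le W/50$, and suppose that $\ell_0\,\rho(T_2)\le10^9$. Then

$$\rho(T_1)\le(1-2\tau)\,\rho(T_2),\qquad\tau=(T_2^2-T_1^2)/W^2 .$$

For PA, W/50 corresponds to 1160K. The last hypothesis only excludes resistivity ratios of order $10^9$ or more.

*Proof.* (i) *Chemical potential.* In this step and in (iv), $\bar p_T(x)$ denotes $p_T$ centered at zero. It satisfies $\bar p_T(x)\le e^{-|x|/T}/T$. Differentiating the electron number gives

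$$T\mu'=-\frac{\int x\,\bar p_T(x)\,N(\mu+x)\,dx}{\int\bar p_T(x)\,N(\mu+x)\,dx}.$$

Suppose that |μ|≤W/6. For 0≤x≤W/3, the mean value theorem in the variable $\varepsilon^2/W^2$ gives $|N(\mu+x)-N(\mu-x)|\le0.52\,x/W$. Since $\int_0^\infty x^2\bar p_T\,dx=\pi^2T^2/6$, the range |x|≤W/3 contributes at most $0.86\,T^2/W$ to the numerator.

Because $\int N=\pi W$, the remaining range contributes at most $\pi W(W/3T)e^{-W/3T}\le0.01\,T^2/W$. The denominator exceeds 0.99. Hence $|\mu'|\le T/W$.

Initially $|\mu(0)|=W\sin(\pi|y|/2)<0.157W$, and the total drift is at most W/5000. So |μ|≤W/6 holds throughout, and $|d|\le W\tau/2$.

(ii) *Bounded trial functions.* Write $\sigma=1/\rho(T_2)=\sup(2J_2-Q_2)$. Truncating φ to $[-\ell_0,\ell_0]$ does not lower $2\varphi-\varphi^2/\ell$. It does not raise any inelastic term either, because truncation is odd and 1-Lipschitz. There is thus a maximizing sequence of functions ψ with $|\psi|\le\ell_0$. Since $Q_2\ge J_2^2/\sigma$, both $J_2[\psi]$ and $Q_2[\psi]$ tend to σ along it.

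(iii) *Inelastic part.* Put $a=(\pi^2/3-1)\tau$. The proof of Theorem 2 gives

$$Q_1^{in}[S\psi]\le(T_1/T_2)\,Me^{|d|/E_0}\,Q_2^{in}[\psi].$$

In our range θ≤π/5. Therefore $d\ln(\theta/\sin\theta)/d\ln T=1-\theta\cot\theta\le0.14$, and $T|\mu'|/E_0\le0.004$. The prefactor is consequently at most

$$(T_1/T_2)^{1/2}\le1-\tfrac14\big(1-T_1^2/T_2^2\big)\le1-625\tau\le1-a .$$

(iv) *Elastic part.* Write $\ell=\ell_0(1-\varepsilon^2/W^2)+h$, where $h=\ell_0(\varepsilon^2/W^2-0.99)_+$ is convex. Use the variance of ν, the bound $|\ell'|\le2\ell_0/W$ and step (i). They give

$$S\ell\le\ell-a\,\ell_0+(\nu*h-h).$$

The last term is nonnegative by convexity. Now apply (11) and (5), with $\ell_0/100\le\ell\le\ell_0$ and $\psi^2/\ell\le100\,\ell_0$. We find

$$Q_1^{el}[S\psi]\le(1-a)\,Q_2^{el}[\psi]+10^4\,[H(T_2)-H(T_1)],$$

where $H(T)=\int\bar p_T(x)\,h(\mu_1+x)\,dx$.

Rescaling x by T shows that $TH'(T)=\int x\,\bar p_T(x)\,h'(\mu_1+x)\,dx$. The integrand vanishes unless |x|>0.8W, and there $|h'|\le2.42\,\ell_0|x|/W^2$. For T≤W/50 it follows that

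$$TH'(T)\le4\,\ell_0\,e^{-0.8W/T}\le4.4\times10^{-14}\,\ell_0\,(T/W)^2 .$$

Hence $10^4[H(T_2)-H(T_1)]\le2.2\times10^{-10}\,\ell_0\tau$.

(v) *Conclusion.* Insert Sψ into $\rho(T_1)\le Q_1/J_1^2$, recall that $J_1[S\psi]=J_2[\psi]$, and pass to the limit along the sequence. This gives

$$\rho(T_1)\le\rho(T_2)\big[1-a+2.2\times10^{-10}\,\ell_0\,\rho(T_2)\,\tau\big]\le\rho(T_2)\,[1-2.28\tau+0.22\tau].$$

The claim follows. ∎

*Relation to the measurements.* The monotonic curve of the best films in [2] is the generic outcome of Boltzmann transport. Its sign requires no special phonon mode, and it does not rely on Matthiessen's rule. Equation (8) also turns a measured slope into a bound on the intrinsic conductivity of a homogeneous sample described by (2), namely $1/\rho_{id}\ge(T\,d\rho/dT)^{-1}$, with no fitted parameter.

Conversely, the minimum in the poorer films cannot be produced within (2) by adding static scatterers, changing the phonon spectrum or rearranging ohmic fibrils. Smooth energy dependence can supply only the small upturn allowed by (10). A larger upturn requires something outside these models. Candidates are tunneling barriers [5], quantum interference and interaction corrections, a Peierls gap, temperature dependent scattering amplitudes, and nonlocal flow [15]. Our results do not choose among them, and they do not explain why the choice of perchlorate salt matters in [2].

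**Conclusion**

In the linearized Bloch-Boltzmann theory the exact resistivity is nondecreasing at all temperatures. In regular models it is strictly increasing, with the sharp slope bounds (8). Monotonicity carries over to any locally ohmic film, and energy dependent scattering can violate it only by the sharp factor in (10). For the π band model of doped PA, the positive TCR observed between 1.5K and 300K holds on the whole interval 0<T≤W/50.

**References**

[1] C. K. Chiang et al., Phys. Rev. Lett. 39, 1098 (1977).

[2] Y. W. Park, E. S. Choi and D. S. Suh, arXiv:cond-mat/9809106.

[3] K. Lee et al., Nature 441, 65 (2006).

[4] S. Kivelson and A. J. Heeger, Synth. Met. 22, 371 (1988).

[5] P. Sheng, Phys. Rev. B 21, 2180 (1980).

[6] A. B. Kaiser, Rep. Prog. Phys. 64, 1 (2001).

[7] M. Kohler, Z. Phys. 124, 772 (1948); 125, 679 (1949).

[8] J. M. Ziman, *Electrons and Phonons* (Oxford University Press, 1960), Chs. 7 and 9.

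[9] F. J. Pinski, P. B. Allen and W. H. Butler, Phys. Rev. B 23, 5080 (1981).

[10] J. Amarel, D. Belitz and T. R. Kirkpatrick, arXiv:2001.01148; arXiv:2009.03234.

[11] See, for example, S. Das Sarma and Y. Lin, arXiv:2610.41101.

[12] F. W. Steutel and K. van Harn, *Infinite Divisibility of Probability Distributions on the Real Line* (Dekker, 2004).

[13] P. F. Maldague, Surf. Sci. 73, 296 (1978).

[14] A. A. Gogolin, V. I. Mel'nikov and E. I. Rashba, Sov. Phys. JETP 45, 330 (1977); A. A. Gogolin, Sov. Phys. JETP 58, 657 (1983).

[15] A. Lucas and S. A. Hartnoll, arXiv:1706.04621.
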